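\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the threshold theorem for Euclidean snowflakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<\theta\le 1\le p<\infty$. Naor and Ren showed that the dimension needed to embed the $\theta$-snowflake of $\ell_2^k$ into $\ell_p^m$ with distortion $O(1)$ grows linearly in $k$ exactly when $p\le 2/\theta$. We give a short proof of both parts of their theorem. The embedding consists of two Weierstrass series evaluated at Gaussian linear functionals, and one construction serves all $p$. The lower bound is a moment computation, which also removes a logarithmic factor from their estimate. Consequently, for $p>2$ there are $n$-point subsets of $\ell_p$ that embed with distortion $O(1)$ into $\ell_p^m$ only if $m\gtrsim_p(\log n/\log\log n)^{p/2}$.
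\end{abstract}

\maketitle

\section{Introduction}

A mapping between metric spaces has distortion at most $D\ge 1$ if, for some $\lambda>0$, it multiplies every distance by a factor that lies in $[\lambda,D\lambda]$. For $0<\theta\le 1$, raising a metric to the power $\theta$ produces a new metric, its $\theta$-snowflake. The $\theta$-snowflake of $\ell_2^k$ has Hausdorff dimension $k/\theta$, so a bi-Lipschitz copy of it in $\ell_p^m$ can exist only when $m\ge k/\theta$.

Naor and Ren~\cite[Theorem~1]{NR} discovered that this is the right order of magnitude when $p\le 2/\theta$, and that for larger $p$ the dimension has to be superlinear in $k$, already for a net of the sphere. The purpose of this note is to give a simpler proof of their theorem, which we obtain in the following slightly stronger form.\footnote{We write $A\lesssim B$, or $A=O(B)$, if $A\le CB$ for a universal constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Subscripts list the parameters on which $C$ is allowed to depend. A subset of a metric space is $\varepsilon$-dense if the closed $\varepsilon$-balls around its points cover the space. The unit sphere $S^{k-1}$ of $\ell_2^k$ carries the Euclidean distance and the rotation invariant probability measure $\sigma$. Logarithms are natural, and $\ii=\sqrt{-1}$.}

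\begin{theorem}\label{thm:main}
Let $p\ge 1$ and $0<\theta\le 1$, and let $k\ge 4$ be an integer. If the $\theta$-snowflake of a $(1/\sqrt{k})$-dense subset $\MM$ of $S^{k-1}$ embeds into $\ell_p^m$ with distortion $D$, then
\begin{equation}\label{eq:lower}
m\ge \frac{1}{(4D)^p}\Big(\frac{k}{p\theta+5}\Big)^{\frac{p\theta}{2}}.
\end{equation}
In the other direction, put $s=\max\{2,p\theta\}$. The $\theta$-snowflake of $\ell_2^k$ embeds with distortion $O(1)$ into $\ell_p^m$ for an integer $m$ with
\begin{equation}\label{eq:upper}
m\lesssim e^{6s}\,\frac{k}{\theta}+\Big(\frac{k}{s}\Big)^{\frac{s}{2}}\lesssim_p\Big(\frac{k}{\theta}\Big)^{\max\left\{1,\frac{p\theta}{2}\right\}}.
\end{equation}
\end{theorem}

The statement in~\cite{NR} has the larger quantity $2p\theta\log k+8$ in place of $p\theta+5$ in~\eqref{eq:lower}, and its upper bound is the right hand side of~\eqref{eq:upper}. So Theorem~\ref{thm:main} contains it. As in~\cite{NR}, the distortion in the second part is bounded independently of $k$, $p$ and $\theta$.

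\subsection{Consequences for dimension reduction}
By the Johnson--Lindenstrauss lemma~\cite{JL}, dimension $O(\log n)$ suffices to represent any $n$ points of $\ell_2$ with bounded distortion. Naor and Ren deduced from their theorem that the analogous statement for $\ell_p$ is false when $2<p<\infty$: dimension of order $(\log n/(\log\log n)^2)^{p/2}$ can be necessary.

Inserting~\eqref{eq:lower} into their deduction gives a little more. For large $n$, choose $k\asymp \log n/\log\log n$ with $(1+2\sqrt{k})^k\le n$. Then $S^{k-1}$ has a $(1/\sqrt{k})$-dense subset of size $n$. This set is isometric to a subset of $L_p$, by the Gaussian embedding of $\ell_2$, and hence to a subset of $\ell_p$, by~\cite{Ball}. The case $\theta=1$ of~\eqref{eq:lower} shows that it embeds into $\ell_p^m$ with distortion $O(1)$ only if
\[
m\gtrsim_p\Big(\frac{\log n}{\log\log n}\Big)^{\frac{p}{2}}.
\]
For comparison, the recent preprint~\cite{OAI} gives the upper bound $\exp(O_{p,D}((\log n)^{1-2/p}))$ for all $n$-point subsets of $\ell_p$, when $p>2$ and the distortion $D>1$ is fixed.

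\subsection{On the proof of Theorem~\ref{thm:main}}
For the lower bound we keep the idea of~\cite{NR}, which is adapted there from~\cite[Proposition~4.2]{LMN}: extend the coordinates of the embedding to the sphere, and compare antipodal points using concentration of measure. The argument of~\cite{NR} passes to $\ell_\infty^m$ and takes a union bound over the coordinates, which costs a logarithm. We stay in $\ell_p^m$ and add up the $p$th moments of the coordinates, as is customary for linear maps and for expanders; see~\cite{BDGJN,Mat97}.

The main simplification concerns the upper bound, which occupies most of the proof in~\cite{NR}. That proof first embeds the snowflaked line. For $\theta\le 3/5$ it does so by refining Assouad's theorem~\cite{Ass} with the help of the Rogers--Shephard inequality, and for $\theta\ge 3/5$ it uses curves of von Koch type. These curves are then composed, separately in three ranges of $p$, with the Euclidean sections of~\cite{FLM,Kas} and their extrapolation to exponents below $1$.

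None of these results is used here. For $\theta<1$ our embedding is
\begin{equation}\label{eq:formula}
F(x)=\bigg(\sum_{j\in 2\Z+\varepsilon}Q^{j\theta}\Big(e^{\ii\ip{a_r}{x}/Q^j}-1\Big)\bigg)_{r\in\{1,\ldots,n\},\ \varepsilon\in\{0,1\}},\qquad Q=25^{\frac{1}{\theta(1-\theta)}},
\end{equation}
where $a_1,\ldots,a_n\in\R^k$ are Gaussian vectors. The base $Q$ is chosen so that the increments of the summands decay geometrically on both sides of the relevant scale, uniformly as $\theta\to 0$ and as $\theta\to 1$. Each series is therefore $\theta$-H\"older with a universal constant. We do not need the series to embed the line, only to separate $\ip{a_r}{x}$ from $\ip{a_r}{y}$ for a fixed proportion of the indices $r$. By self-similarity, this reduces to a union bound over a net of a ball of radius $25^{1/\theta}$. That net has $e^{O(k/\theta)}$ points, which explains the first term in~\eqref{eq:upper}. The only outside inputs to the whole proof are concentration on the sphere and in Gauss space, Chernoff's bound, and the volume bound for nets.

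The components of~\eqref{eq:formula} have a long history. The series are of Weierstrass--Mandelbrot type~\cite{BL}, and summing scales in residue classes is Assouad's device~\cite{Ass}; see also~\cite{Kah} for the snowflaked line. Applying a H\"older curve to each coordinate of a vector is done in~\cite[Remark~5.10]{MN} and~\cite{NR}. Random characters $x\mapsto e^{\ii\ip{a}{x}}$ serve as single-scale embeddings in~\cite{MN,RR,BRS,BG}. The closest precedents that we know are those of Bartal, Recht and Schulman~\cite{BRS} and Bartal and Gottlieb~\cite{BG}, who combine such maps over many scales to embed snowflakes of finite subsets of $\ell_2$ and of $\ell_p$, $p\le 2$; see also~\cite{GK}. The operator norm estimate~\eqref{eq:norm} below is the standard net argument of~\cite{FLM}. What we add is the choice of $Q$ and the counting argument of Lemma~\ref{lem:frequencies}, which together give the optimal dimension on all of $\R^k$ with universal distortion.

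\section{Proof of Theorem~\ref{thm:main}}

We begin with~\eqref{eq:lower}. L\'evy's concentration inequality, in the form of~\cite[Theorem~14.1.1]{Mat02}, states that if $A\subseteq S^{k-1}$ is measurable and $\sigma(A)\ge 1/2$, then
\begin{equation}\label{eq:levy}
\forall t>0,\qquad \sigma\big(\{x\in S^{k-1}:\ \mathrm{dist}(x,A)>t\}\big)\le 2e^{-kt^2/2}.
\end{equation}
We use it through the following moment bound.

\begin{lemma}\label{lem:moment}
Let $k,p,\theta$ be as in Theorem~\ref{thm:main}. If $\varphi:S^{k-1}\to\R$ is odd and $|\varphi(x)-\varphi(y)|\le\|x-y\|_2^\theta$ for all $x,y\in S^{k-1}$, then
\[
\int_{S^{k-1}}|\varphi|^p\,\mathrm{d}\sigma\le\Big(\frac{p\theta+5}{k}\Big)^{\frac{p\theta}{2}}.
\]
\end{lemma}

\begin{proof}
Since $\varphi$ is odd, the set $A=\{\varphi\le 0\}$ has measure at least $1/2$. Also $\varphi(x)\le\mathrm{dist}(x,A)^\theta$ for every $x$. Hence~\eqref{eq:levy} and oddness give $\sigma(|\varphi|>t^\theta)\le 4e^{-kt^2/2}$. Put $Z=k|\varphi|^{2/\theta}$ and $Y=\max\{Z-3,0\}$. As $4\le e^{3/2}$, we have $\sigma(Y>u)\le e^{-u/2}$ for $u>0$, so $\int Y^N\mathrm{d}\sigma\le 2^NN!\le(2N)^N$ for every $N\in\N$. Taking $N=\lceil p\theta/2\rceil$, we get
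\[
k\Big(\int|\varphi|^p\,\mathrm{d}\sigma\Big)^{\frac{2}{p\theta}}=\Big(\int Z^{\frac{p\theta}{2}}\,\mathrm{d}\sigma\Big)^{\frac{2}{p\theta}}\le\|Z\|_{L_N(\sigma)}\le 3+2N\le p\theta+5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of~\eqref{eq:lower}]
Normalize the embedding $f=(f_1,\ldots,f_m)$ so that $\|y-z\|_2^\theta\le\|f(y)-f(z)\|_p\le D\|y-z\|_2^\theta$ on $\MM$. McShane's formula~\cite{McS}, namely $x\mapsto\inf_{y\in\MM}(f_j(y)+D\|x-y\|_2^\theta)$, extends each $f_j$ to a function on $S^{k-1}$ that is $\theta$-H\"older with constant $D$. We denote it again by $f_j$. Lemma~\ref{lem:moment} applies to each $\varphi_j(x)=(f_j(x)-f_j(-x))/(2D)$. Summing over $j$, we find a point $x\in S^{k-1}$ with
\[
\sum_{j=1}^m|\varphi_j(x)|^p\le m\Big(\frac{p\theta+5}{k}\Big)^{\frac{p\theta}{2}}.
\]
Take $y,z\in\MM$ within distance $1/\sqrt{k}$ of $x$ and $-x$, respectively. Then $\|y-z\|_2\ge 2-2/\sqrt{k}\ge 1$, and $|f_j(y)-f_j(z)|\le 2D|\varphi_j(x)|+2Dk^{-\theta/2}$ for every $j$. Therefore
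\[
1\le\|f(y)-f(z)\|_p\le 2Dm^{\frac1p}\Big(\frac{p\theta+5}{k}\Big)^{\frac{\theta}{2}}+2Dm^{\frac1p}k^{-\frac{\theta}{2}}\le 4Dm^{\frac1p}\Big(\frac{p\theta+5}{k}\Big)^{\frac{\theta}{2}}.\qedhere
\]
\end{proof}

We turn to the embedding. The vectors $a_r$ in~\eqref{eq:formula} will be chosen using three textbook facts.
\begin{itemize}
\item If $g$ is a standard Gaussian vector in $\R^n$ and $\Phi:\ell_2^n\to\R$ is $1$-Lipschitz, then $\Pr[\Phi(g)\ge\E\Phi(g)+t]\le e^{-t^2/2}$ for $t>0$; see~\cite[Theorem~5.6]{BLM}.
\item A binomial random variable with mean $\nu$ is at most $\nu/2$ with probability at most $e^{-\nu/8}$; see~\cite[Theorem~4.5]{MU}.
\item Every subset of a ball of radius $R$ in $\ell_2^k$ has an $\eta$-dense subset of size at most $(1+2R/\eta)^k$. (Take a maximal $\eta$-separated subset and compare volumes.)
\end{itemize}

\begin{lemma}\label{lem:frequencies}
Let $k\in\N$ and $s,R\ge 2$. There are an integer $n\lesssim e^{6s}k\log R+(k/s)^{s/2}$ and vectors $a_1,\ldots,a_n\in\R^k$ with the following two properties. First,
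\begin{equation}\label{eq:norm}
\forall x\in\R^k,\qquad\Big(\frac1n\sum_{r=1}^n|\ip{a_r}{x}|^s\Big)^{\frac1s}\le 8\|x\|_2.
\end{equation}
Second, whenever $0<\|x\|_2\le R$, at least $e^{-6s}n$ of the indices $r$ satisfy
\begin{equation}\label{eq:count}
|\ip{a_r}{x}|\le 4\|x\|_2\qquad\text{and}\qquad\big|e^{\ii\ip{a_r}{x}}-1\big|\ge\tfrac12\min\{1,\|x\|_2\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=e^{-6s}$, and let $n$ be the least integer that is at least both $(k/s)^{s/2}$ and $2\delta^{-1}k\log(e^{12}R)$. Let $a_1,\ldots,a_n$ be independent centered Gaussian vectors with covariance $s^{-1}I_k$, and write $Tx=(\ip{a_r}{x})_{r=1}^n$.

For a unit vector $x$, the vector $g=\sqrt{s}\,Tx$ is standard Gaussian in $\R^n$. The norm $\|\cdot\|_s$ is $1$-Lipschitz on $\ell_2^n$, and $\E\|g\|_s\le(n\E|g_1|^s)^{1/s}\le\sqrt{s}\,n^{1/s}$. Since also $\sqrt{k}\le\sqrt{s}\,n^{1/s}$, Gaussian concentration with $t=3\sqrt{k}$ gives $\Pr[\|Tx\|_s>4n^{1/s}]\le e^{-9k/2}$. So, with probability at least $1-5^ke^{-9k/2}>1/2$, the bound $\|Tx\|_s\le 4n^{1/s}$ holds on a $\frac12$-dense subset of $S^{k-1}$. In that event the norm of $T:\ell_2^k\to\ell_s^n$ satisfies $\|T\|\le 4n^{1/s}+\frac12\|T\|$, which is~\eqref{eq:norm}.

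Next, let $\NN$ be an $e^{-10}$-dense subset of the shell $\{y\in\R^k:1\le\|y\|_2\le R\}$ with $|\NN|\le(e^{11}R)^k$. Call an index $r$ \emph{good} for $y\in\NN$ if
\[
|\ip{a_r}{y}|\le\pi\|y\|_2\qquad\text{and}\qquad\cos\ip{a_r}{y}\le 0.
\]
Write $\ip{a_r}{y}=t\xi$, where $t=\|y\|_2\ge 1$ and $\xi$ is a centered Gaussian of variance $1/s$. On $[-\pi,\pi]$ the density of $\xi$ is at least $e^{-5s}/\sqrt{\pi}$. This interval contains $\lfloor t\rfloor\ge t/2$ full periods of $u\mapsto\cos(tu)$, so $\cos(tu)\le 0$ on a part of it of length at least $\pi/2$. Thus $r$ is good for $y$ with probability at least $\frac12\sqrt{\pi}\,e^{-5s}\ge 4\delta$. By Chernoff's bound, the probability that some $y\in\NN$ has fewer than $2\delta n$ good indices is at most $|\NN|e^{-\delta n/2}\le e^{-k}<1/2$. We may therefore fix $a_1,\ldots,a_n$ such that~\eqref{eq:norm} holds and every $y\in\NN$ has at least $2\delta n$ good indices.

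Suppose that $1\le\|x\|_2\le R$, and take $y\in\NN$ with $\|x-y\|_2\le e^{-10}$. By~\eqref{eq:norm}, at most $(24e^{-10})^sn\le\delta n$ indices have $|\ip{a_r}{x-y}|>1/3$. Discarding them leaves at least $\delta n$ indices that are good for $y$, and these satisfy
\begin{equation}\label{eq:shell}
|\ip{a_r}{x}|\le\pi\|y\|_2+\tfrac13\le 4\|x\|_2\qquad\text{and}\qquad\big|e^{\ii\ip{a_r}{x}}-1\big|\ge\sqrt2-\tfrac13\ge 1.
\end{equation}
Finally, if $0<\|x\|_2<1$, choose $N\in\N$ with $1\le N\|x\|_2\le 2$. Since $|e^{\ii Nu}-1|\le N|e^{\ii u}-1|$ for $u\in\R$, every index that satisfies~\eqref{eq:shell} for $Nx$ satisfies~\eqref{eq:count} for $x$.
\end{proof}

The other ingredient is deterministic. For $0<\theta<1$ put
\[
\alpha=25^{\frac{1}{1-\theta}},\qquad\beta=25^{\frac{1}{\theta}},\qquad Q=\alpha\beta,
\]
so that $\alpha=Q^\theta\ge 25$ and $\beta=Q^{1-\theta}\ge 25$. For $\varepsilon\in\{0,1\}$ and $u\in\R$ define
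\[
W_\varepsilon(u)=\sum_{j\in 2\Z+\varepsilon}\alpha^j\big(e^{\ii u/Q^j}-1\big).
\]

\begin{lemma}\label{lem:weierstrass}
These series converge absolutely, and all $u,v\in\R$ satisfy
\begin{equation}\label{eq:holder}
|W_0(u)-W_0(v)|+|W_1(u)-W_1(v)|\le 4|u-v|^\theta.
\end{equation}
Moreover, if $1/\alpha\le\rho\le\beta$, $|u-v|\le 4\rho$ and $|e^{\ii(u-v)}-1|\ge\frac12\min\{1,\rho\}$, then
\begin{equation}\label{eq:separate}
|W_0(u)-W_0(v)|\ge\frac{\rho^\theta}{100}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $h=|u-v|>0$. Between $u$ and $v$, the summand of index $j$ changes in modulus of increment by
\begin{equation}\label{eq:term}
\alpha^j\big|e^{\ii(u-v)/Q^j}-1\big|\le\min\big\{2\alpha^j,h\beta^{-j}\big\}.
\end{equation}
Let $J\in\Z$ satisfy $Q^J\le h<Q^{J+1}$, so that $\alpha^J\le h^\theta$ and $h\beta^{-J-1}\le h^\theta$. Then
\[
\sum_{j\le J}2\alpha^j+\sum_{j>J}h\beta^{-j}\le\frac{25}{24}\big(2h^\theta+h^\theta\big)\le 4h^\theta.
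\]
This proves absolute convergence (take $v=0$) and~\eqref{eq:holder}.

For~\eqref{eq:separate}, put $\mu=\min\{1,\rho\}$, and note that $\mu\ge 1/\alpha$ and $\mu\ge\rho/\beta$. The summand of $W_0$ of index $0$ has an increment of modulus at least $\mu/2$. All the others have $|j|\ge 2$, so by~\eqref{eq:term} together they contribute at most
\[
\sum_{j\le-2}2\alpha^j+\sum_{j\ge 2}4\rho\beta^{-j}=\frac{2}{\alpha(\alpha-1)}+\frac{4\rho}{\beta(\beta-1)}\le\frac{2\mu}{24}+\frac{4\mu}{24}=\frac{\mu}{4}.
\]
Hence $|W_0(u)-W_0(v)|\ge\mu/4$. It remains to observe that $\rho^\theta\le 25\mu$. Indeed, $\rho^\theta\le\beta^\theta=25$ if $\rho\ge 1$, while $\rho^\theta\le\alpha^{1-\theta}\rho=25\rho$ if $\rho\le 1$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:frequencies} with $s=\max\{2,p\theta\}$ and $R=25^{1/\theta}$. Since $s\le 2p$ and $k/\theta\ge 1$, the integer $4n$ obeys both bounds in~\eqref{eq:upper}.

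If $\theta=1$, use the linear map $Tx=(\ip{a_r}{x})_{r=1}^n$. For a unit vector $x$, an index that satisfies~\eqref{eq:count} has $|\ip{a_r}{x}|\ge 1/2$. With~\eqref{eq:norm} and $p\le s\le 2p$, this gives $\frac12e^{-12}\le n^{-1/p}\|Tx\|_p\le 8$, as required.

If $\theta<1$, let $F:\R^k\to\C^{2n}$ be the map~\eqref{eq:formula}, that is, $F(x)=(W_0(\ip{a_r}{x}),W_1(\ip{a_r}{x}))_{r=1}^n$. Separating real and imaginary parts embeds $(\C^{2n},\|\cdot\|_p)$ into $\ell_p^{4n}$ with distortion at most $2$. So it suffices to show that all distinct $x,y\in\R^k$, at distance $\rho=\|x-y\|_2$, satisfy
\begin{equation}\label{eq:goal}
\frac{\rho^\theta}{100e^{12}}\le\frac{\|F(x)-F(y)\|_p}{n^{1/p}}\le 32\rho^\theta.
\end{equation}
The right hand inequality follows from~\eqref{eq:holder} and~\eqref{eq:norm}, because $p\theta\le s$:
\[
\frac1n\|F(x)-F(y)\|_p^p\le\frac{4^p}{n}\sum_{r=1}^n|\ip{a_r}{x-y}|^{p\theta}\le 4^p(8\rho)^{p\theta}\le\big(32\rho^\theta\big)^p.
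\]
For the left hand inequality, note that $W_\varepsilon(Qu)=Q^\theta W_{1-\varepsilon}(u)$. Thus~\eqref{eq:goal} is unchanged when $x$ and $y$ are both multiplied by an integer power of $Q=\alpha\beta$, and we may assume that $1/\alpha\le\rho\le\beta=R$. At least $e^{-6s}n\ge e^{-12p}n$ indices $r$ satisfy~\eqref{eq:count} for the vector $x-y$. For each of them, \eqref{eq:separate} applies to $u=\ip{a_r}{x}$ and $v=\ip{a_r}{y}$. Hence $\|F(x)-F(y)\|_p^p\ge e^{-12p}n(\rho^\theta/100)^p$, which completes the proof of~\eqref{eq:goal}.
\end{proof}

\section{On the optimal target dimension}

With the logarithm gone from~\eqref{eq:lower}, the two parts of Theorem~\ref{thm:main} match on both sides of the threshold, up to a factor that is exponential in $p$.

\begin{corollary}
There is a universal constant $C$ with the following property. Let $k,p,\theta,s$ be as in Theorem~\ref{thm:main}, let $D\ge C$, and put $\Lambda=k/\theta+(k/s)^{s/2}$. The least $m$ for which the $\theta$-snowflake of $\ell_2^k$ embeds into $\ell_p^m$ with distortion $D$ satisfies
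\[
\frac{\Lambda}{2(8D)^p}\le m\le C^p\Lambda.
\]
In particular, $m\asymp_{p,D}k/\theta+k^{p\theta/2}$.
\end{corollary}

\begin{proof}
The upper bound follows from~\eqref{eq:upper}, as $s\le 2p$. Hausdorff dimension gives $k/\theta\le m$. If $s=2$, then also $(k/s)^{s/2}\le m$. If $s=p\theta>2$, then $s+5\le 4s$ and $s\le p$, so~\eqref{eq:lower} gives $(k/s)^{s/2}\le(8D)^pm$. Adding these estimates proves the lower bound.
\end{proof}

\end{document}
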